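\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\eps{\varepsilon}

\title{A short proof that the maximal and quadratic\\ Gaussian Hardy spaces coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Portal, completing joint work with Maas and van Neerven, proved that the non-tangential maximal function and the conical square function of the Ornstein-Uhlenbeck semigroup define the same Hardy space $h^{1}(\gamma)$. We give a short proof of both inclusions, for arbitrary admissibility parameters. It uses three elementary bounds on the Mehler kernel, basic It\^o calculus, and Doob's $L^{2}$ inequality. No tent spaces, atoms, molecules, covering lemmas, or results from euclidean Hardy space theory are needed.
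\end{abstract}

\section{Introduction}

A basic theorem of Fefferman and Stein \cite{fs} says that $H^{1}(\R^{n})$ can be described either by a maximal function or by a square function. Its gaussian counterpart concerns the measure $d\gamma(x)=\pi^{-n/2}e^{-|x|^{2}}dx$ and the Ornstein-Uhlenbeck operator
$$
L=\tfrac12\Delta-x\cdot\nabla .
$$
The classical arguments do not carry over directly, because $\gamma$ is not doubling. It does behave like Lebesgue measure on balls $B(x,r)$ whose radius is at most a fixed multiple of
$$
m(x):=\min\{1,|x|^{-1}\},
$$
and Mauceri and Meda \cite{mm} built an atomic Hardy space on such balls. Maas, van Neerven and Portal \cite{mnp2,mnp,p} instead used the same scale to truncate cones. For $a>0$, let
$$
\Gamma^{a}_{x}:=\{(y,t)\in\R^{n}\times(0,\infty)\colon |y-x|<t<am(x)\},
$$
and define
\begin{align*}
T^{*}_{a}u(x)&:=\sup_{(y,t)\in\Gamma^{a}_{x}}|e^{t^{2}L}u(y)|,\\
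S_{a}u(x)&:=\Big(\int_{\Gamma^{a}_{x}}\frac{|t\nabla e^{t^{2}L}u(y)|^{2}}{\gamma(B(y,t))}\,d\gamma(y)\frac{dt}{t}\Big)^{\frac12}.
\end{align*}
Write $\|\cdot\|_{p}$ for the norm of $L^{p}(\gamma)$. The spaces $h^{1}_{\mathrm{max},a}(\gamma)$ and $h^{1}_{\mathrm{quad},a}(\gamma)$ are the completions of $C_{c}^{\infty}(\R^{n})$ under the norms $\|T^{*}_{a}u\|_{1}$ and $\|S_{a}u\|_{1}+\|u\|_{1}$, respectively. The main theorem of \cite{p} states that for every $a$ there is an $a'$ with $h^{1}_{\mathrm{quad},a}(\gamma)=h^{1}_{\mathrm{max},a'}(\gamma)$. We prove it with no relation between the two parameters.

\begin{theorem}\label{thm:main}
For all $a,a'>0$ there is a constant $C=C(n,a,a')$ such that
$$
C^{-1}\|T^{*}_{a'}u\|_{1}\le\|S_{a}u\|_{1}+\|u\|_{1}\le C\|T^{*}_{a'}u\|_{1}
\qquad\text{for all }u\in C_{c}^{\infty}(\R^{n}).
$$
Consequently $h^{1}_{\mathrm{quad},a}(\gamma)=h^{1}_{\mathrm{max},a'}(\gamma)$.
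\end{theorem}

The only earlier proof known to us is spread over three papers. The square function is estimated in \cite{mnp2} by the method of \cite{fs}, using a Whitney type covering and a change of aperture. The maximal function is estimated in \cite{p}, using the atomic decomposition of the gaussian tent spaces of \cite{mnp}, a Calder\'on formula, off-diagonal bounds, and molecules.

Here both estimates pass through a single quantity, the weighted energy
\begin{equation}\label{eq:energy}
\iint_{\{s<cm(y)^{2}\}}\frac{|\nabla v(y,s)|^{2}}{h(y,s)^{2}}\,d\gamma(y)\,ds,
\qquad v=e^{sL}u,\quad h=e^{sL}g,
\end{equation}
where $g$ is a positive function of our choice. If $g^{2}\ge S_{a}u$, Jensen's inequality bounds \eqref{eq:energy} by a multiple of $\|g\|_{2}^{2}$. If $g^{2}\ge T^{*}_{a'}u$, the same bound follows by applying $L-\partial_{s}$ to $(|v|^{2}+h^{4})^{1/2}$. Conversely, \eqref{eq:energy} and $\|g\|_{2}$ together control the square function, by the Cauchy-Schwarz inequality. They also control the maximal function, up to a multiple of $\|u\|_{1}$, as one sees by following $v$ along the Ornstein-Uhlenbeck process.

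The individual ideas are classical. The use of martingales in Hardy space theory goes back to Burkholder, Gundy and Silverstein \cite{bgs}; see Varopoulos \cite{v} for symmetric semigroups. Lemma \ref{lem:rota} is Rota's argument \cite{r}, as used by Stein \cite{s}. Proposition \ref{prop:mart} is a variant of Davis's inequality \cite{d}, proved by the integration by parts of Getoor and Sharpe \cite{gs}. Dividing an energy by the square function is familiar from proofs of $H^{1}$-$BMO$ duality, and Mei \cite{mei} combines it with Harnack type comparisons for semigroups. Section 6 is modelled on Stein's proof \cite{s} of the Littlewood-Paley inequality for $1<p\le2$. The extension of an auxiliary function was used to estimate area integrals by Merryfield \cite{mer}. Our contribution is to combine these ideas through \eqref{eq:energy}, so that no decomposition of $u$ into atoms, or of $\R^{n}$ into cubes, is required.

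Section 2 fixes notation, splits $v$ into a main term and a remainder, and deduces Theorem \ref{thm:main} from the later sections. Section 3 contains the kernel bounds and Section 4 the martingale argument. In Section 5 we deal with the errors created by the splitting, and in Section 6 we estimate the square function.

\section{Preliminaries}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $n$ and the fixed parameters, and $X\sim Y$ if $X\lesssim Y\lesssim X$. The semigroup $P_{s}:=e^{sL}$ is given by $P_{s}f(x)=\int M_{s}(x,z)f(z)\,dz$, where
$$
M_{s}(x,z)=(\pi\theta_{s})^{-\frac n2}\exp\Big(-\frac{|z-e^{-s}x|^{2}}{\theta_{s}}\Big),\qquad\theta_{s}:=1-e^{-2s}.
$$
Note that $\theta_{s}\sim s$ for $s$ in a bounded range. We have $P_{s}1=1$ and
\begin{equation}\label{eq:sym}
e^{-|x|^{2}}M_{s}(x,z)=e^{-|z|^{2}}M_{s}(z,x),
\end{equation}
so $P_{s}$ is symmetric on $L^{2}(\gamma)$ and contractive on every $L^{p}(\gamma)$, $p\ge1$.

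Let $U:=\R^{n}\times(0,\infty)$, with the measure $d\mu(y,s):=d\gamma(y)\,ds$. Gradients are always taken in the space variable. The operator $\cH:=L-\partial_{s}$ satisfies
\begin{equation}\label{eq:prod}
\cH(FG)=F\,\cH G+G\,\cH F+\nabla F\cdot\nabla G .
\end{equation}
The \emph{extension} of a bounded Borel function $f$ is $F(y,s):=P_{s}f(y)$. It is smooth on $U$ and solves $\cH F=0$. Each of its spatial derivatives is bounded on $\{s\ge s_{0}\}$ for every $s_{0}>0$. A \emph{weight} is a Borel function $g$ on $\R^{n}$ with $0<\inf g\le\sup g<\infty$. For $a>0$ we put
$$
D_{a}:=\{(y,s)\in U\colon s<a^{2}m(y)^{2}\},\qquad a^{+}:=a(1+a).
$$
The geometry we need is standard (compare \cite{mm,mnp}).

\begin{lemma}\label{lem:geo}
Let $a>0$.
\begin{enumerate}[(i)]
\item $m(x)\le(1+|x-y|)\,m(y)$ for all $x,y\in\R^{n}$.
\item If $(y,\sqrt s)\in\Gamma^{a}_{x}$, then $(y,s)\in D_{a^{+}}$.
\item If $(y,s)\in D_{a}$ and $x\in B(y,\sqrt s)$, then $(y,\sqrt s)\in\Gamma^{a^{+}}_{x}$ and $e^{-|x|^{2}}\sim e^{-|y|^{2}}$.
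\end{enumerate}
\end{lemma}

\begin{proof}
The function $1/m=\max\{1,|\cdot|\}$ is $1$-Lipschitz and at least $1$, which gives (i). In (ii) and (iii) we have $|x-y|<a$, so the two memberships follow from (i). Finally, in (iii), $\big||x|^{2}-|y|^{2}\big|\le2\sqrt s\,|y|+s\le2a+a^{2}$.
\end{proof}

From now on $u\in C_{c}^{\infty}(\R^{n})$ is nonzero and possibly complex valued, and $v$ is its extension. Since $v(x,s)\to u(x)$ as $s\to0$, we have $|u|\le T^{*}_{a}u\le\|u\|_{\infty}$. The function $S_{a}u$ is bounded too: $|\nabla v|\le\|\nabla u\|_{\infty}$, and $\gamma(B(y,t))\sim t^{n}e^{-|y|^{2}}$ on $\Gamma^{a}_{x}$ by Lemma \ref{lem:geo}. For Borel $\omega\ge0$, the substitution $s=t^{2}$ and Fubini's theorem give
\begin{equation}\label{eq:fubini}
\int(S_{a}u)^{2}\omega\,d\gamma=\frac12\int_{U}\frac{|\nabla v(y,s)|^{2}}{\gamma(B(y,\sqrt s))}\int_{B(y,\sqrt s)}1_{\Gamma^{a}_{x}}(y,\sqrt s)\,\omega(x)\,d\gamma(x)\,d\mu(y,s).
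\end{equation}

To bound $T^{*}_{b}u$ in terms of $S_{a}u$, for given $a,b>0$, we cut $v$ off to a region that $S_{a}$ sees. Fix $\eps\in(0,1)$ with $\eps^{+}\le a$, and a smooth $\psi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,\eps^{2}/2]$ and to $0$ on $[\eps^{2},\infty)$. Set
$$
\chi(y,s):=\psi\big(s(1+|y|^{2})\big),\qquad\Sigma:=D_{\eps}\setminus D_{\eps/2}.
$$
Since $m(y)^{-2}\le1+|y|^{2}\le2m(y)^{-2}$, we have $\chi=1$ on $D_{\eps/2}$ and $\chi=0$ off $D_{\eps}$, and the derivatives of $\chi$ vanish off $\Sigma$. Moreover $\nabla\chi=2sy\,\psi'$ and $\cH\chi=2s^{2}|y|^{2}\psi''+(ns-2s|y|^{2}-1-|y|^{2})\psi'$, so
\begin{equation}\label{eq:chi}
|\nabla\chi|\lesssim1_{\Sigma},\qquad|\cH\chi|\lesssim m(y)^{-2}1_{\Sigma}.
\end{equation}
The main term $\chi v$ will be measured by the maximal operator
$$
\cM F(x):=\sup_{s>0}P_{s}|F(\cdot,s)|(x),
$$
and the remainder $(1-\chi)v$ by the function
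$$
Ru(x):=\int M_{Am(x)^{2}}(x,z)|u(z)|\,dz,\qquad A:=8+2b^{2}.
$$

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:point} and \ref{prop:main} and Lemma \ref{lem:top} give, for all $a,b>0$,
\begin{equation}\label{eq:I}
\|T^{*}_{b}u\|_{1}\lesssim\|\cM(\chi v)\|_{1}+\|Ru\|_{1}\lesssim\|S_{a}u\|_{1}+\|u\|_{1}.
\end{equation}
This is the first inequality of the theorem. Proposition \ref{prop:square} gives, for all $a>0$,
\begin{equation}\label{eq:II}
\|S_{a}u\|_{1}+\|u\|_{1}\lesssim\|T^{*}_{a^{++}}u\|_{1},\qquad a^{++}:=(a^{+})^{+}.
\end{equation}
This is the second inequality for $a'=a^{++}$. For general $a'$, choose $\delta>0$ with $\delta^{++}\le a'$. Then \eqref{eq:I} and \eqref{eq:II} yield
$$
\|T^{*}_{a^{++}}u\|_{1}\lesssim\|S_{\delta}u\|_{1}+\|u\|_{1}\lesssim\|T^{*}_{\delta^{++}}u\|_{1}\le\|T^{*}_{a'}u\|_{1},
$$
and one more application of \eqref{eq:II} finishes the proof.
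\end{proof}

\section{Kernel estimates}

The first estimate says that, at admissible times, the semigroup dominates averages over balls.

\begin{lemma}\label{lem:low}
Let $a>0$, $(y,s)\in D_{a}$ and $B:=B(y,\sqrt s)$. For every weight $g$,
$$
\frac1{\gamma(B)}\int_{B}g\,d\gamma\lesssim P_{s}g(y).
$$
\end{lemma}

\begin{proof}
For $z\in B$ we have $|z-e^{-s}y|\le\sqrt s+s|y|\le(1+a)\sqrt s$, so $M_{s}(y,z)\gtrsim s^{-n/2}$. By Lemma \ref{lem:geo}(iii), the gaussian and Lebesgue averages of $g$ over $B$ are comparable.
\end{proof}

The second is a Harnack inequality with some decay to spare.

\begin{lemma}\label{lem:harnack}
Let $K>0$. If $0<2s\le r\le Km(x)^{2}$ and $|y-x|^{2}\le2r$, then
$$
M_{s}(y,z)\lesssim\Big(\frac rs\Big)^{\frac n2}(1+|z-x|)^{-n}M_{r}(x,z)\qquad\text{for all }z\in\R^{n}.
$$
\end{lemma}

\begin{proof}
Since $s|x|\le r|x|\le\sqrt{Kr}$, the centres $e^{-s}y$ and $e^{-r}x$ of the two kernels both lie within distance $C\sqrt{\theta_{r}}$ of $x$, where $C=C(K)$. Also $\theta_{r}\ge\theta_{2s}=(1+e^{-2s})\theta_{s}\ge(1+e^{-K})\theta_{s}$. With $\xi:=|z-x|/\sqrt{\theta_{r}}$, it follows that
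$$
\frac{M_{s}(y,z)}{M_{r}(x,z)}\le\Big(\frac{\theta_{r}}{\theta_{s}}\Big)^{\frac n2}\exp\Big((\xi+C)^{2}-(1+e^{-K})(\xi-C)_{+}^{2}\Big)\lesssim\Big(\frac rs\Big)^{\frac n2}(1+\xi)^{-n}.
$$
It remains to note that $\xi\ge|z-x|$.
\end{proof}

The third says that the semigroup stays bounded on $L^{1}(\gamma)$ when it is evaluated at the variable time $Am(x)^{2}$.

\begin{lemma}\label{lem:top}
We have $\|Ru\|_{1}\lesssim\|u\|_{1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:sym} and Fubini's theorem, it suffices to bound $\int M_{Am(x)^{2}}(z,x)\,dx$ uniformly in $z$. Put $s:=Am(x)^{2}$ and $\xi:=|x-z|/m(x)$. Then $\theta_{s}\sim m(x)^{2}$ and
$$
|x-e^{-s}z|\ge e^{-s}|x-z|-s|x|\ge(e^{-A}\xi-A)\,m(x).
$$
By Lemma \ref{lem:geo}(i), both $m(x)/m(z)$ and $m(z)/m(x)$ are at most $1+\xi$. In particular $1+|x-z|/m(z)\le(1+\xi)^{2}$. Hence
$$
M_{s}(z,x)\lesssim m(x)^{-n}(1+\xi)^{-3n-2}\le m(z)^{-n}\Big(1+\frac{|x-z|}{m(z)}\Big)^{-n-1}.
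$$
The integral of the right-hand side in $x$ is finite and independent of $z$.
\end{proof}

\section{Martingales}

Let $W$ be a standard Brownian motion in $\R^{n}$ on a probability space $\Omega$. Let $Y$ solve $dY_{r}=-Y_{r}\,dr+dW_{r}$, where $Y_{0}$ has law $\gamma$ and is independent of $W$. Then $Y$ is a continuous Markov process with transition semigroup $(P_{s})$, and every $Y_{r}$ has law $\gamma$. Given $\tau>0$ and a continuous function $F$ on $U$, put
$$
Z_{r}:=(Y_{r},\tau-r)\quad(0\le r<\tau),\qquad F^{*}:=\sup_{0\le r<\tau}|F(Z_{r})|.
$$
We use the following textbook facts \cite[Chapters II and IV]{ry}.
\begin{enumerate}[(a)]
\item It\^o's formula: for smooth $F$, $dF(Z_{r})=\cH F(Z_{r})\,dr+\nabla F(Z_{r})\cdot dW_{r}$.
\item It\^o's isometry: if $G$ is continuous and adapted and $\E\int_{0}^{\tau}|G_{\rho}|^{2}d\rho<\infty$, then $N_{r}=\int_{0}^{r}G\cdot dW$ is a continuous martingale and $\E|N_{r}|^{2}=\E\int_{0}^{r}|G_{\rho}|^{2}d\rho$.
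\item Integration by parts: for such $N$, and $H$ continuous, adapted and nondecreasing, $\int_{0}^{r}H\,dN=H_{r}N_{r}-\int_{0}^{r}N\,dH$.
\item Doob's inequality: $\E\sup_{r}|N_{r}|^{2}\le4\sup_{r}\E|N_{r}|^{2}$ for every continuous martingale $N$.
\end{enumerate}

\begin{lemma}\label{lem:rota}
Let $\tau>0$.
\begin{enumerate}[(i)]
\item If $F$ is bounded and continuous on $U$ and $p\ge1$, then
$$
\Big\|\sup_{0<s\le\tau}P_{s}|F(\cdot,s)|\Big\|_{p}\le\|F^{*}\|_{L^{p}(\Omega)}.
$$
\item If $h$ is the extension of a weight $g$, then $\|h^{*}\|_{L^{2}(\Omega)}\le2\|g\|_{2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:sym}, the pairs $(Y_{\tau-s},Y_{\tau})$ and $(Y_{\tau},Y_{\tau-s})$ have the same law. So, almost surely,
$$
P_{s}|F(\cdot,s)|(Y_{\tau})=\E\big[\,|F(Y_{\tau-s},s)|\;\big|\;Y_{\tau}\big]\le\E[F^{*}\mid Y_{\tau}].
$$
The left-hand side is continuous in $s$. Taking the supremum over rational $s$, and then $L^{p}$ norms, gives (i). By the Markov property, $h(Z_{r})=P_{\tau-r}g(Y_{r})$ is the martingale of conditional expectations of $g(Y_{\tau})$, so (ii) follows from (d).
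\end{proof}

\begin{corollary}\label{cor:L2}
For $a>0$ and every weight $g$, we have $\|T^{*}_{a}g\|_{2}\lesssim\|g\|_{2}$.
\end{corollary}

\begin{proof}
Let $h$ be the extension of $g$. For $(y,\sqrt s)\in\Gamma^{a}_{x}$, Lemma \ref{lem:harnack} with $r=2s$ gives $h(y,s)\lesssim P_{2s}g(x)=P_{s}[h(\cdot,s)](x)$. Now apply Lemma \ref{lem:rota} with $\tau=a^{2}$ and $p=2$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:mart}
Let $w$ be a bounded smooth function on $U$ that vanishes for $s\ge1$, and let $h$ be the extension of a weight $g$. Then
$$
\|\cM w\|_{1}\le\int_{U}|\cH w|\,d\mu+8\|g\|_{2}\Big(\int_{U}\frac{|\nabla w|^{2}}{h^{2}}\,d\mu\Big)^{\frac12}.
$$
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. Take $\tau=1$ and set, for $0\le r<1$,
$$
H_{r}:=\max_{0\le\rho\le r}h(Z_{\rho}),\qquad N_{r}:=\int_{0}^{r}\frac{\nabla w(Z_{\rho})}{H_{\rho}}\cdot dW_{\rho},\qquad N^{*}:=\sup_{0\le r<1}|N_{r}|.
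$$
Since $H_{\rho}\ge h(Z_{\rho})$ and $Y_{\rho}$ has law $\gamma$, (b) and (d) give
$$
\E(N^{*})^{2}\le4\int_{U}\frac{|\nabla w|^{2}}{h^{2}}\,d\mu .
$$
Since $w(Z_{0})=0$, (a) and (c) give
$$
w(Z_{r})-\int_{0}^{r}\cH w(Z_{\rho})\,d\rho=\int_{0}^{r}H\,dN=H_{r}N_{r}-\int_{0}^{r}N\,dH .
$$
As $H$ is positive, nondecreasing and at most $h^{*}$, it follows that
$$
w^{*}\le\int_{0}^{1}|\cH w(Z_{\rho})|\,d\rho+2h^{*}N^{*}.
$$
Take expectations, and use the Cauchy-Schwarz inequality and both parts of Lemma \ref{lem:rota}.
\end{proof}

\section{Remainder terms}

Let $a,b>0$, and let $\eps,\chi,\Sigma,A,R$ be as in Section 2. The cut-off creates two kinds of error: the function $(1-\chi)v$, and the terms in which a derivative falls on $\chi$. We treat them in this order.

\begin{proposition}\label{prop:point}
We have $T^{*}_{b}u\lesssim\cM(\chi v)+Ru$ on $\R^{n}$.
\end{proposition}

\begin{proof}
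Let $(y,t)\in\Gamma^{b}_{x}$ and write $t^{2}=3s$. Since $v(\cdot,3s)=P_{s}[v(\cdot,2s)]$,
$$
|v(y,t^{2})|\le\int M_{s}(y,z)|(\chi v)(z,2s)|\,dz+\int_{\{z\colon\chi(z,2s)\ne1\}}M_{s}(y,z)P_{2s}|u|(z)\,dz .
$$
By Lemma \ref{lem:harnack} with $r=2s$, the first integral is $\lesssim\cM(\chi v)(x)$.

In the second integral take $r:=Am(x)^{2}-2s$, which is at least $2s$ by the choice of $A$. If $\chi(z,2s)\ne1$, then $(z,2s)\notin D_{\eps/2}$, so $m(z)\lesssim\sqrt s$. By Lemma \ref{lem:geo}(i), we then have $\sqrt r\lesssim m(x)\lesssim(1+|z-x|)\sqrt s$, and Lemma \ref{lem:harnack} gives $M_{s}(y,z)\lesssim M_{r}(x,z)$. Thus the second integral is $\lesssim P_{r}P_{2s}|u|(x)=Ru(x)$.
\end{proof}

\begin{proposition}\label{prop:main}
We have $\|\cM(\chi v)\|_{1}\lesssim\|S_{a}u\|_{1}+\|u\|_{1}$.
\end{proposition}

\begin{proof}
Let $w:=\chi v$, and let $h$ be the extension of the weight
$$
g:=(S_{a}u+Ru+\|u\|_{1})^{\frac12}.
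$$
By Lemma \ref{lem:top}, $\|g\|_{2}^{2}\lesssim\|S_{a}u\|_{1}+\|u\|_{1}$. In view of Proposition \ref{prop:mart}, it suffices to show that $\int_{U}|\nabla w|^{2}h^{-2}d\mu$ and $\int_{U}|\cH w|\,d\mu$ are both $\lesssim\|g\|_{2}^{2}$.

\smallskip
\noindent{\em The energy of $v$.}
Let $(y,s)\in D_{\eps}$ and $B:=B(y,\sqrt s)$. By Lemma \ref{lem:low} and Jensen's inequality,
$$
h(y,s)^{-2}\lesssim\Big(\frac1{\gamma(B)}\int_{B}g\,d\gamma\Big)^{-2}\le\frac1{\gamma(B)}\int_{B}g^{-2}\,d\gamma .
$$
Since $\eps^{+}\le a$, Lemma \ref{lem:geo}(iii) gives $(y,\sqrt s)\in\Gamma^{a}_{x}$ for all $x\in B$. So \eqref{eq:fubini} with $\omega=g^{-2}$ yields
\begin{equation}\label{eq:en}
\int_{D_{\eps}}\frac{|\nabla v|^{2}}{h^{2}}\,d\mu\lesssim\int\frac{(S_{a}u)^{2}}{g^{2}}\,d\gamma\le\|g\|_{2}^{2}.
\end{equation}

\noindent{\em The size of $v$ on $\Sigma$.}
Let $(y,s)\in\Sigma$ and $x\in B(y,\sqrt s)$. Then $\frac12m(y)\le m(x)\le2m(y)$, so $r:=Am(x)^{2}$ satisfies $2s\le r\lesssim s$. Lemma \ref{lem:harnack} gives $|v(y,s)|\lesssim Ru(x)\le g(x)^{2}$. We may either take $x=y$, or take square roots, average over $x$ and use Lemma \ref{lem:low}. This gives
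\begin{equation}\label{eq:size}
|v(y,s)|\lesssim Ru(y)\quad\text{and}\quad|v(y,s)|\lesssim h(y,s)^{2}\qquad\text{for }(y,s)\in\Sigma .
\end{equation}

\noindent{\em Conclusion.}
We have $\nabla w=\chi\nabla v+v\nabla\chi$ and, by \eqref{eq:prod}, $\cH w=\nabla\chi\cdot\nabla v+v\,\cH\chi$. Using \eqref{eq:chi}, \eqref{eq:size} and $|\nabla v|\le|\nabla v|^{2}h^{-2}+h^{2}$, we obtain
$$
\frac{|\nabla w|^{2}}{h^{2}}+|\cH w|\lesssim\Big(\frac{|\nabla v|^{2}}{h^{2}}+h^{2}+\frac{Ru(y)}{m(y)^{2}}\Big)1_{D_{\eps}}.
$$
Integrate with respect to $\mu$. The first term on the right is handled by \eqref{eq:en}. Since $s<m(y)^{2}\le1$ on $D_{\eps}$, the second contributes at most $\int_{0}^{1}\|P_{s}g\|_{2}^{2}\,ds\le\|g\|_{2}^{2}$, and the third at most $\|Ru\|_{1}\le\|g\|_{2}^{2}$.
\end{proof}

\section{The square function}

It remains to prove \eqref{eq:II}. No cut-off is needed here, because the following inequality holds on all of $U$.

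\begin{lemma}\label{lem:convex}
Let $h$ be the extension of a weight $g$, and let $\Phi:=(|v|^{2}+h^{4})^{1/2}$. Then
$$
\int_{U}\frac{h^{4}|\nabla v|^{2}}{\Phi^{3}}\,d\mu\le6\big(\|u\|_{1}+\|g\|_{2}^{2}\big).
$$
\end{lemma}

\begin{proof}
Put $Q:=|\nabla v|^{2}+6h^{2}|\nabla h|^{2}$. Since $\cH v=\cH h=0$, \eqref{eq:prod} gives
$$
2\Phi\,\cH\Phi+|\nabla\Phi|^{2}=\cH(|v|^{2}+h^{4})=Q .
$$
By the Cauchy-Schwarz inequality,
$$
\Phi^{2}|\nabla\Phi|^{2}\le\big(|v||\nabla v|+2h^{3}|\nabla h|\big)^{2}\le\big(|v|^{2}+\tfrac23h^{4}\big)Q=\big(\Phi^{2}-\tfrac13h^{4}\big)Q .
$$
Hence $6\,\cH\Phi\ge h^{4}Q\,\Phi^{-3}\ge h^{4}|\nabla v|^{2}\Phi^{-3}$.

Let $0<s_{0}<s_{1}$. Since $h\ge\inf g>0$, the function $\Phi$ is smooth, and it is bounded on $\{s\ge s_{0}\}$ together with its first and second spatial derivatives. Integration by parts therefore gives $\int L\Phi(\cdot,s)\,d\gamma=0$, and so
$$
\int_{s_{0}}^{s_{1}}\!\!\int\cH\Phi\,d\gamma\,ds=\int\big(\Phi(\cdot,s_{0})-\Phi(\cdot,s_{1})\big)d\gamma\le\|P_{s_{0}}u\|_{1}+\|P_{s_{0}}g\|_{2}^{2}\le\|u\|_{1}+\|g\|_{2}^{2}.
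$$
Let $s_{0}\to0$ and $s_{1}\to\infty$.
\end{proof}

\begin{proposition}\label{prop:square}
For every $a>0$, we have $\|S_{a}u\|_{1}+\|u\|_{1}\lesssim\|T^{*}_{a^{++}}u\|_{1}$.
\end{proposition}

\begin{proof}
Let $h$ be the extension of the weight $g:=(T^{*}_{a^{++}}u+\|u\|_{1})^{1/2}$. Then
$$
\|u\|_{1}\le\|g\|_{2}^{2}\le2\|T^{*}_{a^{++}}u\|_{1}.
$$
If $(y,s)\in D_{a^{+}}$, then $|v(y,s)|^{1/2}\le g(x)$ for all $x\in B(y,\sqrt s)$, by Lemma \ref{lem:geo}(iii). Lemma \ref{lem:low} shows that $|v|\lesssim h^{2}$, and hence $\Phi\lesssim h^{2}$, on $D_{a^{+}}$. If $(y,\sqrt s)\in\Gamma^{a}_{x}$, then $T^{*}_{a}g(x)\ge h(y,s)$, and $(y,s)\in D_{a^{+}}$ by Lemma \ref{lem:geo}(ii). So \eqref{eq:fubini} with $\omega=(T^{*}_{a}g)^{-2}$, followed by Lemma \ref{lem:convex}, gives
$$
\int\frac{(S_{a}u)^{2}}{(T^{*}_{a}g)^{2}}\,d\gamma\le\frac12\int_{D_{a^{+}}}\frac{|\nabla v|^{2}}{h^{2}}\,d\mu\lesssim\int_{U}\frac{h^{4}|\nabla v|^{2}}{\Phi^{3}}\,d\mu\lesssim\|g\|_{2}^{2}.
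$$
By the Cauchy-Schwarz inequality and Corollary \ref{cor:L2}, we conclude that $\|S_{a}u\|_{1}\lesssim\|g\|_{2}\|T^{*}_{a}g\|_{2}\lesssim\|g\|_{2}^{2}$.
\end{proof}

\end{document}
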